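\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{The Limits of the Contact Sphere Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the pinching constant in the Contact Sphere Theorem cannot be negative: for every $\epsilon>0$ there are overtwisted 3-spheres with compatible metrics which are pointwise $(-\epsilon)$-pinched, have sectional curvature at least $-\epsilon$, and have diameter bounded independently of $\epsilon$. We also show that positive sectional curvature does not make the Reeb flow dynamically convex, and that a mean convex ball of positive Ricci curvature can be overtwisted. Finally, a complete contact metric 3-manifold of nonnegative Ricci curvature is flat unless it is $\RR^3$ or is covered by $S^3$.
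\end{abstract}
\maketitle

\section{Introduction}
A metric $g$ on a contact 3-manifold $(M,\xi)$ is \emph{compatible} with $\xi$ if some contact form $\alpha$ satisfies $|\alpha|=1$ and $*d\alpha=\theta'\alpha$ for a constant $\theta'>0$. We then call $M$ a \emph{contact metric manifold}. We rescale so that $\theta'=2$, and write $R$ for the Reeb field. Etnyre, Komendarczyk and Massot~\cite{EKM} proved that a closed contact metric 3-manifold with $4/9$-pinched curvature is covered by $(S^3,\xi_{std})$. Ge and Huang~\cite{GH} lowered the constant to $1/4$. Recalling that Hamilton's sphere theorem needs only positive Ricci curvature, they asked whether $1/4$ is optimal.

Our first theorem bounds the constant from the other side. Let $\xi_k$ be the torus-invariant contact structure on $S^3$ obtained from $\xi_0=\xi_{std}$ by $k$ half Lutz twists (see Section~\ref{s:twist}). It is overtwisted for $k\ge1$.

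\begin{theorem}\label{thm:pinch}
For every $k\ge1$ and $\epsilon>0$, the overtwisted sphere $(S^3,\xi_k)$ has a compatible metric such that
\begin{enumerate}
\item $\min\sec_x\ge-\epsilon\max\sec_x$ at every point $x$;
\item $\sec(g)\ge-\epsilon$ and $\diam(g)\le 2(k+2)\pi$;
\item $\xi_k$, and every plane containing $R$, has positive sectional curvature. In particular the scalar curvature is positive.
\end{enumerate}
\end{theorem}

\begin{remark}
Overtwisted examples with curvature bounds were known for \emph{weakly} compatible metrics. Krouglov~\cite{Kr} prescribes the sectional curvature of $\xi$, and Peralta-Salas and Slobodeanu~\cite{PS} find overtwisted curl eigenfields on the round sphere. For compatible metrics, Hozoori~\cite{Hoz} studies which functions occur as $\Ric(R,R)$. Theorem~\ref{thm:pinch} concerns compatible metrics and controls the whole curvature tensor.
\end{remark}

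The question behind this work is whether $\Ric(g)>0$ forces tightness on a closed manifold. \emph{We do not answer it.} The next two theorems show that the two most natural approaches to it fail, and the last one determines the manifolds on which it has to be decided.

By Hofer~\cite{Hof} and Hofer--Wysocki--Zehnder~\cite{HWZ1}, a dynamically convex contact form on $S^3$ is tight. Here \emph{dynamically convex} means that every closed Reeb orbit has Conley--Zehnder index at least $3$, or equivalently transverse rotation number greater than $1$ in a global trivialization of $\xi$~\cite{HWZ2}. One might hope to deduce this property from positive curvature.

\begin{theorem}\label{thm:convex}
The standard contact sphere has a compatible metric with $\sec(g)>0$ whose Reeb flow is not dynamically convex.
\end{theorem}

The key step in~\cite{GH} is that the interior of a convex ball of positive sectional curvature is tight. The analogue for Ricci curvature is false.

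\begin{theorem}\label{thm:ball}
There is an overtwisted compact contact metric 3-ball with $\Ric(g)>0$ and strictly mean convex boundary.
\end{theorem}

In the positive direction we have the following local rigidity statement. It is in the spirit of the classification of locally symmetric contact metric 3-manifolds by Blair and Sharma~\cite{BS}.

\begin{theorem}\label{thm:split}
A connected contact metric 3-manifold with a nonzero parallel vector field is flat. Consequently, a complete connected contact metric 3-manifold with $\Ric(g)\ge0$ is flat, or diffeomorphic to $\RR^3$, or covered by $S^3$. In the flat case it is universally tight.
\end{theorem}

Our examples come from torus-invariant metrics. Symmetric models are a standard source of examples in this subject; see~\cite{Bl,Ko,PS,ABBR}. The point here is a Riccati inequality which lets one close up a nearly flat, uniformly twisting slab by two short caps of positive curvature.

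Section~\ref{s:curv} computes the curvature of these metrics and builds the caps. Section~\ref{s:twist} identifies the contact structures. Theorem~\ref{thm:pinch} is proved in Section~\ref{s:pinch}, Theorems~\ref{thm:convex} and~\ref{thm:ball} in Section~\ref{s:two}, and Theorem~\ref{thm:split} in Section~\ref{s:split}.

\section{Curvature of Invariant Metrics}\label{s:curv}
Let $c,y$ be smooth functions on an interval $I$. Let $\alpha,\beta:I\to(\RR^2)^*$ be a solution of
\begin{equation}\label{eq:ode}
\alpha'=2\beta,\qquad \beta'=-y\beta-2(1-c)\alpha
\end{equation}
with $\alpha\wedge\beta\neq0$. Then $\alpha\wedge\beta$ equals $\rho(t)$ times a constant area form, where $\rho>0$ and $\rho'=-y\rho$. On $I\times\RR^2$ put
$$
g=\alpha^2+dt^2+\beta^2 ,
$$
and let $R,N,T$ be the frame dual to $\alpha,dt,\beta$. Since $d\alpha=2\,dt\wedge\beta$, the metric $g$ is compatible with $\xi=\ker\alpha=\operatorname{span}(N,T)$, and $R$ is the Reeb field.

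We write $\Rm$ for the curvature operator. In dimension three its extreme eigenvalues are the extreme sectional curvatures.

\begin{lemma}\label{lem:curv}
The second fundamental form $S=\frac12g'$ of the slices $t=\mathrm{const}$ satisfies $S(R,R)=0$, $S(R,T)=c$ and $S(T,T)=-y$. In the basis $R\wedge T$, $N\wedge R$, $N\wedge T$,
\begin{equation}\label{eq:Rm}
\Rm=\begin{pmatrix} c^2&0&0\\ 0& c(4-3c)& -c'-2(1-c)y\\ 0&-c'-2(1-c)y& y'-y^2-c(4-c)\end{pmatrix}.
\end{equation}
\end{lemma}
\begin{proof}
The formula for $S$ follows from~\eqref{eq:ode}. Each slice is flat and $S$ is parallel along it. The Gauss and Codazzi equations therefore give the first row.

Next, $\nabla_N\alpha=\alpha'-S(R,\cdot)=(2-c)\beta$, and so $\nabla_N\beta=-(2-c)\alpha$. In the basis $R,T$ this gives
$$
\nabla_NS=\begin{pmatrix}-2c(2-c)& c'+(2-c)y\\ c'+(2-c)y& -y'+2c(2-c)\end{pmatrix},\quad
S^2=\begin{pmatrix}c^2&-cy\\-cy&c^2+y^2\end{pmatrix}.
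$$
By the Riccati equation, the remaining block of $\Rm$ is $-\nabla_NS-S^2$.
\end{proof}

Thus, when $0<c\le1$, the sectional curvature is positive exactly when
\begin{equation}\label{eq:pos}
y'>y^2+c(4-c)+\frac{\big(c'+2(1-c)y\big)^2}{c(4-3c)} .
\end{equation}
The case $c=y=0$ is flat, and the case $c=1$, $y'=y^2+4$ has constant curvature $1$.

\begin{definition}
A \emph{profile} is a pair $(c,y)$ on $(-L,L)$ such that, near each end $t=\pm L$, we have $c=1$ and $y=\pm2\cot 2s$. Here $s$ is the distance to that end.
\end{definition}

Suppose that $\gamma$ and $F>0$ are smooth even functions on $\RR$, with $\gamma=1$ and $F=y^2+4$ for large $|y|$. The equations
\begin{equation}\label{eq:auto}
y'=F(y),\qquad y(0)=0,\qquad c=\gamma(y)
\end{equation}
then define a profile, with $L=\int_0^\infty dy/F$.

\begin{prop}[Positive Caps]\label{prop:caps}
For every $0<\sigma\le1/10$ there are such functions $\gamma$ and $F_0$ whose profile has positive sectional curvature, has $L\le\pi/4+2\sigma$, and satisfies
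$$
\gamma=\sigma,\qquad F_0=4\sigma+y^2/\sigma\qquad\text{for } |y|\le1 .
$$
In particular $y=2\sigma\tan 2t$ in this range.
\end{prop}
\begin{proof}
We work on $y\ge0$ and extend evenly. For constant $c=\sigma$, the right side of~\eqref{eq:pos} equals
$$
\sigma(4-\sigma)+\frac{(2-\sigma)^2}{\sigma(4-3\sigma)}\,y^2<4\sigma+\frac{y^2}{\sigma}.
$$
So the prescribed functions satisfy~\eqref{eq:pos}.

Put $\Lambda=20/\sigma$. Suppose that $y\ge1$, $F=\Lambda y^2$, $\sigma\le\gamma\le1$ and $0\le d\gamma/dy\le1/(\Lambda y)$. Then $0\le c'\le y$ and $c(4-3c)\ge\sigma$. The right side of~\eqref{eq:pos} is at most $y^2+3+9y^2/\sigma<\Lambda y^2$, so~\eqref{eq:pos} holds in this case too.

Now define the functions on $y\ge1$ in three stages.
\begin{itemize}
\item On $[1,2]$ keep $\gamma=\sigma$, and pass from $4\sigma+y^2/\sigma$ to $\Lambda y^2$ by convex combinations.
\item On $[2,Y]$ keep $F_0=\Lambda y^2$, and raise $\gamma$ from $\sigma$ to $1$ subject to $d\gamma/dy\le1/(\Lambda y)$. This is possible for large $Y$ because $\int^\infty dy/y$ diverges. We take $Y\ge1/\sigma$.
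\item On $[Y,Y+1]$ keep $\gamma=1$, and pass from $\Lambda y^2$ to $y^2+4$ by convex combinations.
\end{itemize}
In the first and last stages $c'=0$, so~\eqref{eq:pos} is just a lower bound on $F$ and is preserved by convex combinations. Finally,
\[
L\le\int_0^\infty\frac{dy}{4\sigma+y^2/\sigma}+\int_Y^\infty\frac{dy}{y^2}\le\frac\pi4+2\sigma. \qedhere
\]
\end{proof}

\section{Twisting and Overtwisted Disks}\label{s:twist}
We first describe $\xi_k$, following the toric picture of Lerman~\cite{Le}. Put $a_k=(k+\frac12)\pi$. View $S^3$ as $[0,a_k]\times T^2$, with the $\varphi_0$-circles collapsed at $a=0$ and the $\varphi_1$-circles collapsed at $a=a_k$. Use $\sqrt a$ and $\sqrt{a_k-a}$ as polar radii near the two core circles. Then
$$
\xi_k=\ker(\sin a\,d\varphi_0+\cos a\,d\varphi_1).
$$
For $k=0$ this is $\xi_{std}$; take $|z_0|^2=\sin a/(\sin a+\cos a)$ on the unit sphere of $\mathbb C^2$. For $k\ge1$ the disk $\{a\le\pi,\ \varphi_1=0\}$ is overtwisted.

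Now fix a profile. Near the left end, the solutions of~\eqref{eq:ode} have the form
\begin{equation}\label{eq:end}
\alpha=dz+\sin^2\!s\,d\varphi,\qquad \beta=\tfrac12\sin2s\,d\varphi
\end{equation}
for linear coordinates $z,\varphi$ on $\RR^2$. Let $X_0=\partial_\varphi$. After dividing by $2\pi\ZZ X_0$, both $\alpha$ and $g$ extend smoothly over the axis $s=0$, with polar coordinates $(s,\varphi)$. The right end gives a vector $X_1$ in the same way.

Since $\alpha\wedge\alpha'\ne0$, the covector $\alpha(t)$ turns monotonically, and it has nonzero limits at both ends. Let $\Theta$ be the total angle through which it turns, measured in the inner product for which $\alpha(0),\beta(0)$ are orthonormal. Put
$$
u(t)=\alpha(t)(X_0).
$$
The zeros of $u$ in $(-L,L]$ are the times at which $\alpha$ has turned through a multiple of $\pi$.

\begin{lemma}\label{lem:close}
If $k\pi<\Theta<(k+1)\pi$, the profile defines a compatible metric on $(S^3,\xi_k)$ of diameter at most $4L$.
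\end{lemma}
\begin{proof}
We have $u(L)\ne0$, while $\alpha(L)(X_1)=0$. So $X_0$ and $X_1$ are independent. Dividing by $2\pi(\ZZ X_0+\ZZ X_1)$ and adding the two axes gives $S^3$, with smooth $\alpha$ and $g$.

Choose the sign of $X_1$ so that $\alpha(-L)(X_1)>0$. In the coordinates dual to $X_0,X_1$, write $\alpha=r(\sin a\,d\varphi_0+\cos a\,d\varphi_1)$ with $r>0$ and $a(-L)=0$. The angle $a$ increases. It ends at an odd multiple of $\pi/2$ and passes exactly $k$ positive multiples of $\pi$, so $a(L)=a_k$. By~\eqref{eq:end}, near each end $a$ is a smooth function of $s^2$ with nonzero derivative. Hence $(t,\varphi_0,\varphi_1)\mapsto(a,\varphi_0,\varphi_1)$ is a contactomorphism onto $\xi_k$.

Every point of one core is joined to every point of the other by a $t$-line of length $2L$, and these lines cover $S^3$. This gives the diameter bound.
\end{proof}

To locate the zeros of $u$ and $u'$ we use a Pr\"ufer angle. By~\eqref{eq:ode}, $u''+yu'+4(1-c)u=0$. Write
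$$
X_0/|X_0|=E=\sin\vartheta\,R+\cos\vartheta\,T,\qquad \vartheta(-L)=0,
$$
so that $(u,u'/2)=|X_0|(\sin\vartheta,\cos\vartheta)$. Then
\begin{equation}\label{eq:prufer}
\vartheta'=2-2c\sin^2\vartheta+y\sin\vartheta\cos\vartheta .
\end{equation}
The angle $\vartheta$ crosses multiples of $\pi$ only upwards. In particular $\vartheta>0$ on $(-L,L)$.

The next lemma is a Bochner argument, of the kind used for metrics of cohomogeneity one; compare~\cite{VZ}.

\begin{lemma}\label{lem:bochner}
If the metric of a profile has $\Ric>0$, then $\Theta<\pi$.
\end{lemma}
\begin{proof}
The form $\eta=dz$ is closed and coclosed on $(-L,L)\times\RR^2$, and it annihilates $X_0$. Put $e(t)=|\eta|^2$. Bochner's formula gives
$$
\rho^{-1}(\rho e')'=2|\nabla\eta|^2+2\Ric(\eta,\eta)>0 .
$$
Near the left end $e=1/\cos^2s$, so $\rho e'\to0$ there. Thus $\rho e'$ is positive and increasing.

Suppose that $u(t)=0$ for some $t\in(-L,L)$. Then $\eta$ is a multiple of $\alpha(t)$, so $e'=-2S(\eta^\sharp,\eta^\sharp)=0$ at $t$ by Lemma~\ref{lem:curv}. If instead $u(L)=0$, then $\eta$ is a multiple of $\alpha(L)$, and $\rho e'\to0$ at the right end. Both cases are impossible.
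\end{proof}

\section{Proof of Theorem~\ref{thm:pinch}}\label{s:pinch}
We may assume $\epsilon<1$. Take $\sigma\le\epsilon^2/16$, to be decreased below, and let $\gamma,F_0$ be given by Proposition~\ref{prop:caps}. The idea is to slow down the passage of $y$ through $0$, which lengthens the slab.

Let $\chi(y)$ be an even cutoff with values in $[0,1]$, equal to $1$ for $|y|\le\sqrt\sigma$ and supported in $|y|\le2\sqrt\sigma$. For $\tau\in[0,1]$ put
$$
F_\tau=(1-\tau\chi)F_0+\tau\chi\,G,\qquad G=4\sigma+y^2+\frac2\epsilon\sqrt{\sigma^2+y^2},
$$
and consider the profile of $(\gamma,F_\tau)$.\\

\noindent\textbf{Step 1}: The curvature estimates hold for every $\tau$.\\

Where $|y|>2\sqrt\sigma$, the sectional curvature is positive. Where $|y|\le2\sqrt\sigma$, we have $c=\sigma$. Write $K_\xi=y'-y^2-\sigma(4-\sigma)$ for the sectional curvature of $\xi$ there.

If $y'=G$, then $K_\xi>2|y|/\epsilon$. In this case the diagonal of~\eqref{eq:Rm} is positive, and its off-diagonal entry has absolute value at most $2|y|$. Hence $\Rm\ge-2|y|$. Since $2|y|\le4\sqrt\sigma\le\epsilon$, we obtain
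\begin{equation}\label{eq:three}
K_\xi>0,\qquad \Rm\ge-\epsilon K_\xi,\qquad \Rm\ge-\epsilon .
\end{equation}
These inequalities also hold if $y'=F_0$, because then $\Rm>0$. For fixed $y$, both $\Rm$ and $K_\xi$ are affine in $y'$. So~\eqref{eq:three} holds for $y'=F_\tau$.

This proves (1) and the curvature bound in (2). By~\eqref{eq:Rm}, the curvature of any plane containing $R$ is a convex combination of $c^2$ and $c(4-3c)$. This gives (3).\\

\noindent\textbf{Step 2}: Choosing $\sigma$ and $\tau$.\\

Let $\ell_\tau$ be the length of the $t$-interval on which $|y|\le2\sqrt\sigma$. On this interval~\eqref{eq:prufer} gives $\vartheta'\ge2-2\sigma-\sqrt\sigma\ge1$. So $u$ has at least $j$ zeros whenever $\ell_\tau\ge j\pi$.

For $|y|\le\sqrt\sigma$ we have $G\le\frac7\epsilon(\sigma+|y|)$. Therefore
$$
\ell_1\ge\int_{-\sqrt\sigma}^{\sqrt\sigma}\frac{dy}{G}\ge\frac{2\epsilon}{7}\log\big(1+\sigma^{-1/2}\big).
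$$
Fix $\sigma$ so small that $\ell_1\ge(k+1)\pi$. Then $\Theta(1)>(k+1)\pi$, while $\Theta(0)<\pi$ by Lemma~\ref{lem:bochner}.

The angle $\Theta(\tau)$ is continuous in $\tau$. Indeed, with $y$ as the independent variable, the system~\eqref{eq:ode} depends on $\tau$ only on a compact interval. So we can choose $\tau$ with $\Theta(\tau)=(k+\frac12)\pi$. Lemma~\ref{lem:close} then gives a compatible metric on $(S^3,\xi_k)$.

For this $\tau$ the function $u$ has exactly $k$ zeros in $(-L,L]$, so $\ell_\tau<(k+1)\pi$. The rest of the profile is unchanged and has length at most $\pi/2+4\sigma<\pi$. Hence $2L\le(k+2)\pi$, and $\diam(g)\le2(k+2)\pi$. \qed

\section{Proof of Theorem~\ref{thm:convex} and Theorem~\ref{thm:ball}}\label{s:two}
Both proofs start from the positively curved profile of Proposition~\ref{prop:caps}. Let $t_*$ be the first time at which $\vartheta=\pi/2$. We claim that $t_*$ exists and that
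\begin{equation}\label{eq:tstar}
-2\sigma\le t_*<1/2 .
\end{equation}
On $[-\frac12,\frac12]$ we have $c=\sigma$ and $|y|\le2\sigma\tan1\le4\sigma$. Hence $\vartheta'\ge2-4\sigma>\pi/2$ there, and $\vartheta(\frac12)>\pi/2$. On the other hand, $\vartheta'\le2$ as long as $t\le0$ and $\vartheta\le\pi/2$, since $y\le0$ there. So $t_*\ge\min(0,\pi/4-L)\ge-2\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Take $\sigma=1/10$. By Lemmas~\ref{lem:bochner} and~\ref{lem:close}, the profile gives a compatible metric with $\sec(g)>0$ on $(S^3,\xi_{std})$.

On the torus $t=t_*$, the field $R$ is a positive multiple of $X_0$. So each Reeb orbit on this torus is closed and bounds a meridian disk of $\{t\le t_*\}$. The radial field $N$ is a nowhere vanishing section of $\xi$ on this disk minus its center, and it has index $1$ at the center. Hence $N$, and with it $T$, winds once along the orbit with respect to a trivialization of $\xi$ over the disk.

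Since $[R,T]=0$, the field $T$ is invariant under the linearized Reeb flow. The rotation number of the orbit is therefore exactly $1$, and $\alpha$ is not dynamically convex.
\end{proof}

\begin{remark}
For toric contact forms, orbits of this kind are the known obstruction to dynamical convexity; see~\cite{GHR}. What Theorem~\ref{thm:convex} adds is that they occur in positive curvature.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
We first choose $\sigma$ small, and then a width $w>0$ small depending on $\sigma$. Constants $C$, and the constants implicit in $O(\cdot)$, depend on neither.\\

\noindent\textbf{Step 1}: A stable minimal overtwisted disk.\\

Keep the profile for $t\le t_*$. For $t\ge t_*$ put $c=\sigma$. On $[t_*+w,\,t_*+1.1]$ put
$$
y=2\sigma\tan\big(2(t-t_*)-\tfrac65\big).
$$
This satisfies $y'=4\sigma+y^2/\sigma$. By~\eqref{eq:tstar}, we can interpolate smoothly on $J=[t_*,t_*+w]$ with $|y|\le C\sigma$ and $|y'|\le C\sigma/w$. Dividing by $2\pi\ZZ X_0$ and adding the axis gives a contact metric on an open solid cylinder. Its sectional curvature is positive wherever $t\notin J$.

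Let $D=\{z=0,\ t\le t_*+1\}$. Away from its center, this disk has tangent frame $N,E$ and unit normal $\nu=\cos\vartheta\,R-\sin\vartheta\,T$. On $[t_*-w,t_*+1]$ we have $\vartheta'=2+O(\sigma)$. So $\vartheta$ reaches $\pi$ before $t_*+1$, and the interior of $D$ contains an overtwisted disk.

The disk $D$ is minimal, since $\nabla_NN=0$ and $\nabla_{X_0}X_0$ is parallel to $N$. The normal component $f$ of the Killing field $\partial_z$ is a nowhere vanishing Jacobi field on $D$. It is a constant multiple of $\rho/|X_0|$. Hence the index form of $D$ satisfies
\begin{equation}\label{eq:index}
Q(f\zeta)=\int_Df^2|\nabla\zeta|^2\qquad\text{whenever }\zeta|_{\partial D}=0 .
\end{equation}

\noindent\textbf{Step 2}: Making the Ricci curvature positive along $D$.\\

Let $d$ be the signed distance to the surface $z=0$. Let $b(t)\ge0$ be supported in $\hat J=[t_*-w,t_*+2w]$. Near $D$ put
$$
\hat g=\alpha^2+e^{-bd^2}dt^2+e^{bd^2}\beta^2 .
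$$
This does not change the area form on $\xi$, so $\hat g$ is compatible with the same $\alpha$. It agrees with $g$ to first order along $D$. So $D$ is still minimal, with the same second fundamental form.

Let $h$ be the restriction of $b\,(dt^2-\beta^2)$ to $TD$. The only curvature components that change along $D$ are those of the radial curvature operator in the direction $\nu$, which increases by $h$. Thus the Ricci tensor increases by $h+(\operatorname{tr}h)\,\nu^\flat\otimes\nu^\flat$. For $V=x_1N+x_2T+x_3R$ this reads
$$
\widehat{\Ric}(V,V)-\Ric(V,V)=b\big(x_1^2-\cos2\vartheta\,x_2^2-\sin2\vartheta\,x_2x_3\big).
$$
On $\hat J$ we have $\vartheta=\pi/2+O(w)$. So for small $w$,
\begin{equation}\label{eq:gain}
\widehat{\Ric}(V,V)-\Ric(V,V)\ge b\big(x_1^2+\tfrac12x_2^2-Cw^2x_3^2\big).
\end{equation}
On $J$, formula~\eqref{eq:Rm} gives
$$
\Ric(V,V)\ge3\sigma x_3^2-C\sigma|x_2x_3|-\frac{C\sigma}{w}(x_1^2+x_2^2).
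$$
Put $K=2C+2$. Choose $b\le K\sigma/w$, with equality on $J$. Then on $J$,
$$
\widehat{\Ric}(V,V)\ge(3-CKw)\,\sigma x_3^2-C\sigma|x_2x_3|+\frac\sigma w(x_1^2+x_2^2),
$$
which is positive definite for small $w$. On $\hat J\setminus J$, the tensor $\Ric$ has a positive lower bound independent of $w$, and the loss in~\eqref{eq:gain} is at most $CK\sigma w$. So for small $w$ we have $\widehat{\Ric}>0$ along $D$, and hence in a neighborhood of $D$.\\

\noindent\textbf{Step 3}: A mean convex neighborhood.\\

The index form for $\hat g$ satisfies $\hat Q(f\zeta)\ge Q(f\zeta)-\int_Db f^2\zeta^2$. On $[t_*-w,t_*+1]$, the logarithmic derivatives of $\rho$ and $|X_0|$ are $O(\sigma)$. So the density $f^2|X_0|$ varies there by a bounded factor. Along each radius, and for $t\in\hat J$, we have $\zeta(t)^2\le2\int_{t_*-w}^{t_*+1}(\partial_t\zeta)^2$. Moreover $\int b\,dt\le3K\sigma$. By~\eqref{eq:index} it follows that $\hat Q\ge(1-O(\sigma))\,Q$. Hence $D$ is strictly stable for $\hat g$ when $\sigma$ is small.

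Let $\mathcal L$ be the Jacobi operator of $D$ for $\hat g$. Strict stability gives a function $\phi$ with $\mathcal L\phi=-1$ and $\phi|_{\partial D}=0$, positive in the interior and with nonzero normal derivative on $\partial D$. For small $r>0$, the normal graphs of $\pm r\phi$ bound a thin lens. Their mean curvature with respect to the outward normal is $r+O(r^2)>0$, and they meet along $\partial D$ at an interior angle less than $\pi$. Rounding this convex edge preserves strict mean convexity. The resulting ball has $\widehat{\Ric}>0$ and contains the overtwisted disk.
\end{proof}

\section{Proof of Theorem~\ref{thm:split}}\label{s:split}
No symmetry is assumed in this section. Let $\nu$ be a parallel unit vector field. The metric is locally a product of a line and a surface, so $\Ric=K(g-\nu^\flat\otimes\nu^\flat)$ for some function $K$.

Since $d\alpha\ne0$, the open set where $\nu\neq\pm R$ is dense. On this set write
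$$
\nu=\cos\psi\,R+\sin\psi\,T,\qquad 0<\psi<\pi,
$$
with $T\in\xi$ a unit vector, and let $N\in\xi$ be the unit vector orthogonal to $T$ with $d\alpha(T,N)=2$. The Reeb field is geodesic and divergence free. Hence there are functions $p,q$ with
$$
\nabla_TR=pT+cN,\qquad \nabla_NR=-eT-pN,\qquad c=1+q,\quad e=1-q .
$$
Put $\delta=1-p^2-q^2$ and $\kappa=\cot\psi$. Then
$$
K\sin^2\psi=\Ric(R,R)=-\operatorname{tr}(\nabla R)^2=2\delta .
$$
So it suffices to prove $\delta=0$. Suppose instead that $\delta\ne0$ on an open set, and work there.

The equation $\nabla\nu=0$ says that $X\psi=-\langle\nabla_XR,T\rangle$ and $\langle\nabla_XT,N\rangle=-\kappa\langle\nabla_XR,N\rangle$ for all $X$. Thus
$$
R\psi=0,\qquad T\psi=-p,\qquad N\psi=e,
$$
and the brackets of the frame are
$$
[R,T]=-pT-cN,\quad [R,N]=eT+pN,\quad [T,N]=\kappa cT-\kappa pN-2R .
$$
Put $A=Tq$ and $B=Nq$. Applying the three brackets to $\psi$ gives the first three of the following equations. The $N$-component of the Jacobi identity gives the fourth:
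\begin{equation}\label{eq:first}
Rp=\delta,\qquad Rq=0,\qquad Np=A-2\kappa p,\qquad Tp=-B-2\kappa c .
\end{equation}
Applying $[R,T]$ and $[R,N]$ to $q$ gives
\begin{equation}\label{eq:RA}
RA=-pA-cB,\qquad RB=eA+pB .
\end{equation}
Now apply $[R,T]$ to $p$. By~\eqref{eq:first} and~\eqref{eq:RA},
$$
-eA-pB+2p\,Tp+2qA=-p\,Tp-c\,Np .
$$
With $\tilde B=B+2\kappa c$, this simplifies to
\begin{equation}\label{eq:lin1}
qA=p\tilde B .
\end{equation}
Differentiating~\eqref{eq:lin1} along $R$ and using~\eqref{eq:RA} again, we get
\begin{equation}\label{eq:lin2}
pA+c\tilde B=2\kappa c\,(p^2+qc).
\end{equation}
Since $Rp=\delta\ne0$ and $R(p^2+qc)=2p\delta$, the function $p^2+qc$ is nonzero on a dense subset. So~\eqref{eq:lin1} and~\eqref{eq:lin2} give $A=2\kappa cp$ and $\tilde B=2\kappa cq$. In other words,
\begin{equation}\label{eq:solved}
dq=-2\kappa c\,d\psi,\qquad Tp=-2\kappa cq,\qquad Np=2\kappa pq .
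\end{equation}

It remains to apply $[T,N]$ to $p$. Using~\eqref{eq:solved} and $d\kappa=-(1+\kappa^2)\,d\psi$, we find
\begin{align*}
T(Np)-N(Tp)&=-2(1+\kappa^2)q\delta-4\kappa^2c(\delta+q),\\
\kappa c\,Tp-\kappa p\,Np-2Rp&=-4\kappa^2cq+2\kappa^2q\delta-2\delta .
\end{align*}
These two expressions are equal, and their difference is $2\delta\big(1-q-2\kappa^2(1+2q)\big)$. Hence
$$
q=\frac{1-2\kappa^2}{1+4\kappa^2},\qquad\text{and so}\qquad dq=\frac{12\kappa(1+\kappa^2)}{(1+4\kappa^2)^2}\,d\psi .
$$
In particular $c=1+q>0$. Comparing signs with~\eqref{eq:solved} gives $\kappa\,d\psi=0$, so $\psi$ is locally constant. Then $p=0$ and $q=1$, which contradicts $\delta\neq0$. This proves the first assertion.

Now let $M$ be complete with $\Ric(g)\ge0$. If $M$ is closed with finite fundamental group, then it is covered by $S^3$~\cite{Ham}. If $M$ is closed with infinite fundamental group, then its universal cover splits off a line~\cite{CG}. If $M$ is open, then by Liu's theorem~\cite{Liu} either $M$ is diffeomorphic to $\RR^3$ or its universal cover splits off a line. Whenever the universal cover splits, the first assertion shows that $M$ is flat. Finally, a complete compatible metric of nonpositive curvature forces universal tightness~\cite{EKM}. \qed

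\end{document}
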